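\documentclass[11pt]{article}

\usepackage{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Ldim}{\mathrm{Ldim}}
\newcommand{\pth}{\mathrm{path}}

\begin{document}

\title{An Essentially Optimal Bound on Littlestone Dimension\\ for Classes with Many Labels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study classes of functions that take $r$ labels and contain no threshold pattern longer than $k$ on any two of these labels. We prove that every such class has Littlestone dimension $O_r(k^{\binom r2}\log^4 k)$, and that the exponent $\binom r2$ is optimal for every $r$. To our knowledge this is the first subexponential bound for any $r\ge 3$. It extends the recent polynomial bound of Terry [2026] for two labels. We also show that no polynomial bound exists for real-valued classes: for every fixed margin, sequential fat-shattering dimension can be superpolynomial in the length of the longest threshold with that margin.

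The upper bound tracks the product, over all pairs of labels, of the longest threshold on that pair. Its key ingredient is an inequality showing that this product behaves additively when two subclasses are glued together. Both lower bounds come from a single construction, based on lexicographic products of random colorings.
\end{abstract}

\section{Introduction}\label{sec:intro}

Consider a learner who must predict, one point at a time, the labels of an unknown function from a class $\cH$. The number of mistakes that an adversary can force is the Littlestone dimension of $\cH$~\cite{Lit88,DSBS15}. The simplest way to force mistakes is binary search among thresholds on a line. When there are two labels, a classical theorem of Shelah~\cite{She71} says that this is essentially the only way: the Littlestone dimension is finite exactly when $\cH$ does not contain arbitrarily long thresholds. Hodges~\cite{Hod81} made this quantitative, bounding the dimension by $2^{O(k)}$ when the longest threshold has length $k$. His theorem underlies the stable regularity lemma~\cite{MS14} and the proof that private learning implies online learning~\cite{ALMM19}.

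Malliaris and Moran~\cite{MM22} asked whether the exponential bound can be improved. Very recently, Terry~\cite{Ter26} proved the bound $O(k^6)$ and announced $O(k\log^2k)$. These results concern two labels only. The correspondence between trees and thresholds is also used for multiclass and real-valued functions~\cite{JKT20,DG22,AB25,CT26}, and there all the bounds we know of are at least exponential. This paper answers the question of Malliaris and Moran for multiclass functions, and shows that for real-valued functions the answer cannot be a polynomial.

\paragraph{Classes with Many Labels.}
With $r$ labels, a threshold is an ordered pattern in which every point takes one label $a$ up to some position and another label $b$ from there on. It is tempting to reduce to two labels by asking only whether a label equals $a$. This produces a pattern with $a$ on one side and an arbitrary mixture of labels on the other. Cleaning up the mixture with Ramsey's theorem brings back the exponential loss. Some loss is real, since our lower bound shows that three labels already allow the dimension to be almost cubic in $k$.

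\paragraph{Main Result.}
Let $t_{ab}$ be the length of the longest threshold on the labels $a$ and $b$. Our main result (Theorem~\ref{thm:main}) is that
\[
\Ldim(\cH)=O_r\bigl(T\log^4(2T)\bigr),\qquad\text{where } T=\prod_{\{a,b\}}(t_{ab}+1).
\]
We also show that the product is the right quantity, up to a factor $T^{o(1)}$ (Theorem~\ref{thm:lb}). In particular, the largest Littlestone dimension of a class with $r$ labels and no threshold longer than $k$ is
\[
k^{\binom r2+o(1)}\qquad\text{for every fixed } r\ge2 .
\]
For $r=2$ our upper bound is weaker than the one announced in~\cite{Ter26}. The new cases are $r\ge3$.

For functions with values in $[0,1]$, one asks for thresholds whose two sides are separated by a margin $\delta$. One might hope to get a polynomial bound by discretizing, at least when $\delta$ is much smaller than the margin of the tree. We rule this out (Theorem~\ref{thm:real}). For every fixed $\delta>0$ there are classes with no threshold of margin $\delta$ longer than $k$, and with a tree of the largest possible margin whose depth is $2^{\Omega((\log k)^{1+c})}$, where $c=c(\delta)>0$.

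\paragraph{Our Techniques.}
Suppose that we have two subclasses $A$ and $B$, each nearly constant on the points that distinguish the members of the other. Sort the points of $A$ by the label that $B$ gives them, and vice versa. A threshold in $A$ on points that $B$ labels $b$ can then be glued to a threshold in $B$ on points that $A$ labels $a$. With two labels, one of the two possible orders retains half of all the points, which is enough for an induction. With $r$ labels, every choice of $a$ and $b$ may retain only a $1/r$ fraction of them, so no single pair makes progress. We therefore track the product over all pairs, and prove an inequality (Lemma~\ref{lem:ineq}) saying that this product loses nothing.

Passing to nearly constant subclasses has a cost, which is governed by the size $d$ of a largest robustly shattered set. If the points are spread over several labels, the concavity of our target function pays this cost. Otherwise one label dominates, and we pay in one of two ways. If the dominant label is not used by the shattered set, we lengthen one threshold by a single step, which increases the product by at least $d$. If it is used, we attach a constant fraction of the shattered set to an existing threshold.

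\subsection{Related Work}

\paragraph{Two Labels.}
The work closest to ours is Terry's~\cite{Ter26}. The idea of gluing two thresholds in both orders is taken from Lemma~4.3 there. We have not seen the proof of the announced $O(k\log^2 k)$ bound, so our argument for $r=2$ may overlap with it. Hanneke and Shaeiri~\cite{HS26} bound the size of a binary class in terms of its VC dimension, star number and threshold dimension. They join subclasses while tracking a product of three pattern sizes, and our product over pairs of labels is in the same spirit. Lemma~\ref{lem:labels} is a counting form of Hodges' pigeonhole lemma for trees~\cite{Hod81}. Lemma~\ref{lem:pure} uses a standard entropy increment, as in~\cite{RT12}.

\paragraph{Many Labels and Real Values.}
Jung, Kim and Tewari~\cite{JKT20} stated exponential bounds for multiclass and real-valued classes. For real-valued classes, Littlestone dimension is replaced by sequential fat-shattering dimension~\cite{RST15}. Bounds for several notions of threshold were proved by Daskalakis and Golowich~\cite{DG22}, Anderson and Benedikt~\cite{AB25}, and Conant and Terry~\cite{CT26}. Our lower bounds use two classical tools from Ramsey theory, random colorings~\cite{Erd47} and products of colorings~\cite{Abb72}.

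\subsection{Discussion and Future Work}
Our results determine the exponent for every finite set of labels, and they separate finite label sets from real values. We have not tried to optimize the logarithmic factor, and the lower-order terms remain open. It would also be interesting to find the exact growth rate for real-valued classes. Theorem~\ref{thm:real} concerns thresholds with a common separating level. It does not address the weaker patterns in which one only requires $|f_i(x_j)-f_j(x_i)|\ge\delta$ for all $i\ne j$.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Classes and Trees.}
A \emph{class} $\cH$ is a set of functions, called \emph{concepts}, from a set of \emph{points} to a set of $r\ge2$ \emph{labels}. We write $R=\binom r2$, and logarithms are in base $2$. A \emph{tree of depth $L$} for $\cH$ is a complete binary tree of depth $L$ in which every internal node carries a point and its two outgoing edges carry different labels. For every leaf, some concept must give the points on the path to that leaf the labels on that path. The \emph{Littlestone dimension} $\Ldim(\cH)$ is the supremum of such $L$.

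\paragraph{Thresholds.}
Let $a\ne b$ be labels. A \emph{threshold} of type $(a,b)$ and length $k$ consists of points $x_1,\dots,x_k$ and concepts $f_0,\dots,f_k$ with $f_j(x_i)=a$ for $j<i$ and $f_j(x_i)=b$ for $j\ge i$. Let $t_{ab}$ be the supremum of such $k$. Reversing the order shows that $t_{ab}=t_{ba}$. For a class with values in $[0,1]$, a \emph{$\delta$-threshold} is defined in the same way, with the conditions $f_j(x_i)\le\theta$ for $j<i$ and $f_j(x_i)\ge\theta+\delta$ for $j\ge i$, for some $\theta$.

\paragraph{Ladders.}
Thresholds are easier to glue if we leave the diagonal free. A \emph{ladder} of type $(a,b)$ and length $k$ is a sequence of \emph{steps} $(x_1,f_1),\dots,(x_k,f_k)$ with $f_j(x_i)=a$ for $j<i$ and $f_j(x_i)=b$ for $j>i$. A subsequence of a ladder is a ladder. For a family $V\subseteq\cH$ and a set $X$ of points, let $\ell_{ab}(V,X)=\ell_{ba}(V,X)$ be the largest length of such a ladder with concepts in $V$ and points in $X$. It is at least $1$ when $V$ and $X$ are nonempty. The points of even index and the concepts of odd index form a threshold, so
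\begin{equation}\label{eq:ladder}
\ell_{ab}(V,X)\le2(t_{ab}+1).
\end{equation}

\paragraph{Shattering.}
A family \emph{$\{a,b\}$-shatters} a set $S$ if it realizes every pattern in $\{a,b\}^S$. In that case it has a ladder of type $(a,b)$ and length $|S|$ on the points of $S$. The \emph{Natarajan dimension} of a family is the largest size of a set for which one can choose two labels at each point so that all resulting patterns are realized. We use two standard bounds.

\begin{lemma}[\cite{Nat89,Sau72}; see Lemmas 29.4 and 6.10 of~\cite{SB14}]\label{lem:sauer}
A family of Natarajan dimension at most $j$ on $z\ge1$ points has at most $(zr^2)^j$ members. If only two labels are used, it has at most $\sum_{i\le j}\binom zi$ members.
\end{lemma}

\paragraph{Separated Families.}
Until Section~\ref{sec:lower} we fix a tree of depth $L$ for $\cH$. We choose one concept for each leaf and identify the two. From now on a \emph{family} is a nonempty set of leaves, and all points are points of the tree. A node is a \emph{branching node} of a family $V$ if both of its subtrees meet $V$. A set $X$ \emph{separates} $V$ if it contains the points at all branching nodes of $V$. It then separates every subfamily of $V$ as well. The next two facts are proved in Appendix~\ref{app:prelim}.

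\begin{lemma}\label{lem:split}
If $X$ separates $V$ and $|V|\ge2$, then there is a point $x\in X$ at which two different labels are each taken by at least $|V|/(2L)$ members of $V$.
\end{lemma}

\begin{lemma}\label{lem:labels}
If $X_1\cup\dots\cup X_r$ separates $V$, then there are families $V_c\subseteq V$ such that $X_c$ separates $V_c$ for every $c$, and $\prod_c|V_c|\ge|V|$.
\end{lemma}

\section{Our Potential and Main Theorem Statement}\label{sec:potential}

We measure a family $V$ and a set of points $X$ by the potential
\[
P(V,X)=\prod_{\{a,b\}}\ell_{ab}(V,X),
\]
where the product runs over the $R$ unordered pairs of labels. Assume that $L\ge4r^2$, and put $\lambda=\log L$ and $D=10^6r^3\lambda^4$. We compare the potential with the function
\[
F(n)=\frac nD\log\frac{4L}{n}\quad(0<n\le L),\qquad F(0)=0 .
\]
This function is increasing and concave. Directly from its definition,
\begin{align}
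F(n)-F(n')&\le\frac{2\lambda}{D}(n-n') &&\text{for } 0\le n'\le n \text{ and } n\ge1,\label{eq:slope}\\
\sum_cF(n_c)&=F(m)+\frac1D\sum_cn_c\log\frac m{n_c} &&\text{for } n_c\ge0 \text{ with } \sum_cn_c=m.\label{eq:concave}
\end{align}

\begin{proposition}\label{prop:potential}
If $X$ separates $V$, then $P(V,X)\ge F(\log|V|)$.
\end{proposition}

Our main theorem follows at once.

\begin{theorem}\label{thm:main}
For every $r\ge2$ there is a constant $C_r$ with the following property. If $\cH$ has $r$ labels and $T=\prod_{\{a,b\}}(t_{ab}+1)$ is finite, then $\Ldim(\cH)\le C_r\,T\log^4(2T)$.
\end{theorem}
\begin{proof}
Take a tree of depth $L\ge4r^2$ and apply Proposition~\ref{prop:potential} to all of its leaves and points. With~\eqref{eq:ladder}, this gives $2L/(10^6r^3\log^4L)=F(L)\le2^RT$. Hence $L=O_r(T\log^4(2T))$.
\end{proof}

\paragraph{A Minimal Counterexample.}
In Sections~\ref{sec:sum} and~\ref{sec:dominant} we fix a counterexample $(V,X)$ to Proposition~\ref{prop:potential} with $|V|$ minimal, and derive a contradiction. Write $n=\log|V|$, $P=P(V,X)$ and $\ell_{ab}=\ell_{ab}(V,X)$. Since $F(n)>P\ge0$, we have $n\ge1$, and $X$ is nonempty. Thus
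\[
1\le\ell_{ab}\le P<F(n)<L\qquad\text{for all } a\ne b.
\]
In particular, every ladder that we meet has fewer than $L$ steps.

Put $Q=L^{40R}$. Call $S\subseteq X$ \emph{heavily shattered} by a pair $\{a,b\}$ if every pattern in $\{a,b\}^S$ is realized by at least $Q^{-|S|}|V|$ members of $V$. Let $d$ be the largest size of a heavily shattered set, over all pairs. Lemma~\ref{lem:split} gives $d\ge1$. Define
\[
u=121Rd\lambda,\qquad m=n-u,\qquad \eta=\frac{18\lambda^2u}{D}.
\]
Here $u$ bounds the loss in logarithmic size when we pass to the subfamilies used below, and $\eta$ bounds the resulting loss in $F$. By~\eqref{eq:slope} we have $d\le P<F(n)\le2\lambda n/D$. Substituting the definitions and using~\eqref{eq:slope} again, we get
\begin{equation}\label{eq:params}
18\lambda u\le n,\qquad \eta\le\frac{d}{900r\lambda},\qquad F(n-9\lambda u)\ge F(n)-\eta>P-\eta .
\end{equation}

In Section~\ref{sec:sum} we show that when two subfamilies can be glued, one label must dominate. In Section~\ref{sec:dominant} we use the dominant label to gain more than $\eta$.

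\section{Bounding the Sum over Labels}\label{sec:sum}

For $f\in V$, let $\pth(f)\subseteq X$ be the set of points at those branching nodes of $V$ that lie on the path to $f$. It has at most $L$ elements. Any set that contains $\pth(f)$ for all $f$ in a subfamily separates that subfamily.

For a family $B$ and a label $c$, let $X^B_c$ be the set of points of $X$ at which at least $(1-L^{-5})|B|$ members of $B$ take the label $c$. A set of points is \emph{pure on $B$} if it is contained in $\bigcup_cX^B_c$.

\begin{definition}
A family $A\subsetneq V$ is \emph{large} if $|A|\ge Q^{-3d}|V|$. Two large families $A$ and $B$ are \emph{compatible} if $\pth(f)$ is pure on $B$ for at least $7/8$ of all $f\in A$, and $\pth(g)$ is pure on $A$ for at least $7/8$ of all $g\in B$.
\end{definition}

Note that if $A$ is large, then $\log(|A|/2)\ge n-120Rd\lambda-1\ge m$.

Purity allows a few exceptional concepts, so a single ladder is not enough for gluing. Call two ladders \emph{disjoint} if they share no concept. For $0<\rho\le1$ and $Z\subseteq X$, let $\ell^\rho_{ab}(A,Z)$ be the largest $k$ such that $A$ has at least $\rho|A|$ pairwise disjoint ladders of type $(a,b)$ and length $k$ on $Z$. This is $0$ if $Z$ is empty, and at least $1$ otherwise. We write $\ell^*_{ab}$ for the case $\rho=L^{-3}$, and put $P^*(A,Z)=\prod_{\{a,b\}}\ell^*_{ab}(A,Z)$. The goal of this section is the following.

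\begin{proposition}\label{prop:dominant}
Let $A$ and $B$ be compatible. Then:
\begin{enumerate}
\item $\sum_cP^*(A,X^B_c)\le F(n)+\eta$.
\item There is a label $\alpha$, which we call \emph{dominant}, such that $P^*(A,X^B_\alpha)\ge F(n)-\eta$, and $X^B_\alpha$ separates a family $A_\alpha\subseteq A$ with $\log|A_\alpha|\ge n-8\lambda u$.
\end{enumerate}
\end{proposition}

We first check that asking for many disjoint ladders costs little.

\begin{lemma}\label{lem:pack}
One can delete at most $\rho L|A|$ concepts from $A$ so that no ladder of type $(a,b)$ on $Z$ longer than $\ell^\rho_{ab}(A,Z)$ remains.
\end{lemma}
\begin{proof}
Take a maximal collection of pairwise disjoint ladders of length $\ell^\rho_{ab}(A,Z)+1$, and delete their concepts. There are fewer than $\rho|A|$ such ladders, and each has fewer than $L$ steps.
\end{proof}

\begin{lemma}\label{lem:lowersum}
Let $A$ and $B$ be compatible. There are families $A_c\subseteq A$, one for each label, such that $X^B_c$ separates $A_c$, and the numbers $n_c=\log|A_c|$ satisfy $\sum_cn_c\ge m$ and $P^*(A,X^B_c)\ge F(n_c)$. In particular, $\sum_cP^*(A,X^B_c)\ge F(m)$.
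\end{lemma}
\begin{proof}
Delete from $A$ the concepts whose path is not pure on $B$. Also make the deletions of Lemma~\ref{lem:pack} with $\rho=L^{-3}$, for every pair of labels and every set $Z=X^B_c$. We delete at most a fraction $1/8+rR/L^2\le1/2$ of $A$. The remaining family has logarithmic size at least $m$, and is separated by $\bigcup_cX^B_c$. Lemma~\ref{lem:labels} gives the families $A_c$. By the deletions and the minimality of $V$,
\[
P^*(A,X^B_c)\ge P(A_c,X^B_c)\ge F(n_c).
\]
The last claim follows from~\eqref{eq:concave} and the monotonicity of $F$.
\end{proof}

Next we glue a ladder in $A$ to a ladder in $B$.

\begin{lemma}\label{lem:glue}
For all families $A,B\subseteq V$ and labels $a\ne b$, we have $\ell^*_{ab}(A,X^B_b)+\ell^*_{ab}(B,X^A_a)\le\ell_{ab}$.
\end{lemma}
\begin{proof}
We may assume that both terms are positive. Take the two collections of disjoint ladders of type $(a,b)$ that witness them, and choose one ladder from each, uniformly and independently. Fix the ladder from $A$. At most $L\cdot L^{-5}|B|$ members of $B$ fail to take the label $b$ at all of its points. The ladders in $B$ are disjoint and there are at least $L^{-3}|B|$ of them, so the chosen one contains such a member with probability at most $1/L$. In the same way, with probability at least $1-1/L$, all concepts of the ladder from $A$ take the label $a$ at all points of the ladder from $B$. For some choice both conditions hold. The ladder from $A$ followed by the ladder from $B$ is then a ladder of type $(a,b)$.
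\end{proof}

Lemma~\ref{lem:glue} gives one linear constraint for each ordered pair of labels. What remains is to combine these constraints into a statement about the potential.

\subsection{An Inequality for Products over Pairs}

\begin{lemma}\label{lem:ineq}
Let $x_{ab},y_{ab}\ge0$ be given for all ordered pairs of distinct labels, with $x_{ab}+y_{ba}\le1$. Then
\[
\Bigl(\sum_a\prod_{b\ne a}x_{ab}\Bigr)\Bigl(\sum_a\prod_{b\ne a}y_{ab}\Bigr)\le1 .
\]
\end{lemma}
\begin{proof}
Call the two sums $\xi$ and $\zeta$, and assume that both are positive. Define probability vectors by $p_a=\xi^{-1}\prod_{b\ne a}x_{ab}$ and $q_a=\zeta^{-1}\prod_{b\ne a}y_{ab}$. Throughout, terms with coefficient zero are omitted. Taking logarithms in these definitions and averaging gives
\[
\ln(\xi\zeta)=-\sum_ap_a\ln p_a-\sum_aq_a\ln q_a+\sum_{a\ne b}\bigl(p_a\ln x_{ab}+q_b\ln y_{ba}\bigr).
\]
Subject to $x+y\le1$, the expression $p\ln x+q\ln y$ is at most $-p\ln(1+q/p)-q\ln(1+p/q)$. Moreover, if $p_a>0$ then
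\[
\sum_{b\ne a}\ln\Bigl(1+\frac{q_b}{p_a}\Bigr)\ge\ln\Bigl(1+\frac{1-q_a}{p_a}\Bigr)=\ln(1+p_a-q_a)-\ln p_a ,
\]
and the same holds with $p$ and $q$ exchanged. The entropy terms cancel, and we are left with
\[
\ln(\xi\zeta)\le-\sum_a\bigl(p_a\ln(1+p_a-q_a)+q_a\ln(1+q_a-p_a)\bigr).
\]
We claim that every summand is nonnegative. By symmetry assume that $z=p_a-q_a\ge0$. If $z=1$, the summand is $\ln2$. Otherwise, since $q_a\le1-z$, it equals
\[
z\ln(1+z)+q_a\ln(1-z^2)\ \ge\ z\ln(1+z)+(1-z)\ln(1-z^2)=\ln(1+z)+(1-z)\ln(1-z).
\]
This is nonnegative because $\ln(1+z)\ge z-z^2/2$ and $(1-z)\ln(1-z)\ge-z+z^2/2$.
\end{proof}

We now have all the pieces for Proposition~\ref{prop:dominant}.

\begin{proof}[Proof of Proposition~\ref{prop:dominant}]
Put $x_{ab}=\ell^*_{ab}(A,X^B_a)/\ell_{ab}$ and $y_{ab}=\ell^*_{ab}(B,X^A_a)/\ell_{ab}$. Lemma~\ref{lem:glue} gives $x_{ab}+y_{ba}\le1$. Bounding the factors for pairs that avoid $a$ by their values in $P$, we get $P^*(A,X^B_a)\le P\prod_{b\ne a}x_{ab}$, and similarly for $B$. By Lemma~\ref{lem:ineq},
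\[
\Bigl(\sum_cP^*(A,X^B_c)\Bigr)\Bigl(\sum_cP^*(B,X^A_c)\Bigr)\le P^2<F(n)^2 .
\]
The second factor is at least $F(m)$, by Lemma~\ref{lem:lowersum} with $A$ and $B$ exchanged. Let $\Delta=F(n)-F(m)$, so that $\Delta\le2\lambda u/D$ by~\eqref{eq:slope}. Since $m\ge n/2$, concavity gives $F(n)\le2F(m)$. Therefore
\begin{equation}\label{eq:upper}
\sum_cP^*(A,X^B_c)\le\frac{F(n)^2}{F(m)}\le F(n)+2\Delta\le F(m)+\frac{6\lambda u}{D}.
\end{equation}
As $2\Delta\le\eta$, this proves the first part.

For the second part, take $A_c$ and $n_c$ from Lemma~\ref{lem:lowersum}, and suppose that $n_c\le m-7\lambda u$ for all $c$. Decrease these numbers until their sum is $m$. Then~\eqref{eq:concave} gives
\[
\sum_cP^*(A,X^B_c)\ge F(m)+\frac mD\log\frac{m}{m-7\lambda u}\ge F(m)+\frac{7\lambda u}{D},
\]
contradicting~\eqref{eq:upper}. So some label $\alpha$ has $n_\alpha\ge m-7\lambda u\ge n-8\lambda u$. By~\eqref{eq:params}, $P^*(A,X^B_\alpha)\ge F(n_\alpha)\ge F(n)-\eta$.
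\end{proof}

\section{Exploiting the Dominant Label}\label{sec:dominant}

Fix a set $S$ of size $d$ that is heavily shattered by a pair $\{a,b\}$. From now on $a$ and $b$ denote these two labels. Note that $\ell_{ab}\ge d$. For each $\tau\in\{a,b\}^S$ choose a family $U_\tau\subseteq V$ of exactly $\lceil Q^{-d}|V|\rceil$ concepts with pattern $\tau$, and let $U=\bigcup_\tau U_\tau$. Since $n\ge d+2$ by~\eqref{eq:params}, we have $U\ne V$. Fix also a pattern $\sigma\in\{a,b\}^S$ that uses each of $a,b$ at least $\lfloor d/2\rfloor$ times.

\paragraph{Finding Compatible Families.}
The following lemma is where we use the maximality of $d$. Its proof is in Appendix~\ref{app:pure}.

\begin{lemma}\label{lem:pure}
Let $U'\subseteq U$ have at least $Q^{-d}|V|$ members, and let $Y$ be a random subset of $X$ of size at most $2L$. There is a partition of $U'$ into \emph{cells} with the following property. If $g\in U'$ is uniform and independent of $Y$, then with probability at least $1-L^{-2}$ the cell of $g$ is large and $Y$ is pure on it.
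\end{lemma}

We apply the lemma twice. First take $U'=U_\sigma$, and let $Y$ be the path of a uniform member of $U$. By averaging, there is a large family $A\subseteq U_\sigma$ such that $\pth(g)$ is pure on $A$ for all but an $L^{-2}$ fraction of $g\in U$. We fix this $A$. Let $k_0=\ell^\rho_{ab}(A,X)$ for $\rho=L^{-2}$, and let $\cW$ be a collection of at least $L^{-2}|A|$ pairwise disjoint ladders in $A$ of type $(a,b)$ and length $k_0$.

Next take $U'=U$, and let $Y$ consist of the path of a uniform member of $A$ together with the points of a uniform ladder in $\cW$. Call a cell $B$ of the resulting partition \emph{good} if it is compatible with $A$, and at least $7/8$ of the ladders in $\cW$ have a point set that is pure on $B$.

We apply Markov's inequality twice. At most an $8L^{-2}$ fraction of $U$ lies in cells on which the event of Lemma~\ref{lem:pure} fails with probability above $1/8$. At most an $8L^{-2}$ fraction lies in cells in which more than $1/8$ of the members have a path that is not pure on $A$. All other cells are good, so \emph{at least half of $U$ lies in good cells}. For each good cell, fix a dominant label as in Proposition~\ref{prop:dominant}.

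\paragraph{Adding One Step.}
A single new step is worth the product of all the other ladder lengths. This already rules out most labels.

\begin{lemma}\label{lem:onestep}
The dominant label of every good cell is $a$ or $b$. Moreover, $d\ge1800$.
\end{lemma}
\begin{proof}
Let $B$ be good, with dominant label $\alpha$ and family $A_\alpha$. By Lemma~\ref{lem:split} there are a point $x$, a label $\gamma\ne\alpha$, and a family $A'\subseteq A_\alpha$ of size at least $|A_\alpha|/(2L)$ whose members all take the label $\gamma$ at $x$. Then $\log|A'|\ge n-9\lambda u$. By the minimality of $V$ and~\eqref{eq:params}, $P(A',X^B_\alpha)>P-\eta$.

Take a longest ladder of type $(\alpha,\gamma)$ in $A'$ on $X^B_\alpha$. It has fewer than $L$ points, so some $g\in B$ takes the label $\alpha$ at all of them. Placing the step $(x,g)$ in front gives a longer ladder. Let $\Pi$ be the product of $\ell_{cc'}$ over all pairs $\{c,c'\}\ne\{\alpha,\gamma\}$. Then
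\[
P\ge\bigl(\ell_{\alpha\gamma}(A',X^B_\alpha)+1\bigr)\Pi\ge P(A',X^B_\alpha)+\Pi>P-\eta+\Pi ,
\]
so $\Pi<\eta$. If $\alpha\notin\{a,b\}$, then $\Pi\ge\ell_{ab}\ge d>\eta$, a contradiction. Finally, $\eta>\Pi\ge1$ and~\eqref{eq:params} give $d\ge900r\lambda\ge1800$.
\end{proof}

\paragraph{Adding Many Steps.}
When the dominant label is $a$ or $b$, one step may not be enough, and we attach a part of $S$ instead. For this we need a ladder that nearly agrees with the dominant label on many cells at once. Put $\kappa=2r\eta$, so that $\kappa\le d/(450\lambda)$. Say that a ladder $W\in\cW$ \emph{fits} a good cell $B$ with dominant label $\alpha$ if the points of $W$ are pure on $B$, and at most $\kappa$ of its steps have their point outside $X^B_\alpha$.

\begin{lemma}\label{lem:fits}
Every good cell is fitted by at least half of the ladders in $\cW$.
\end{lemma}
\begin{proof}
Suppose that this fails for $B$, whose dominant label is $\alpha$. Then at least $3/8$ of the ladders in $\cW$ have more than $\kappa$ steps with points in $\bigcup_{c\ne\alpha}X^B_c$. So for some $c\ne\alpha$, at least $3|\cW|/(8r)\ge L^{-3}|A|$ of them have more than $2\eta$ steps with points in $X^B_c$. These steps form disjoint ladders, and hence $P^*(A,X^B_c)\ge\ell^*_{ab}(A,X^B_c)>2\eta$. Adding $P^*(A,X^B_\alpha)\ge F(n)-\eta$ contradicts the first part of Proposition~\ref{prop:dominant}.
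\end{proof}

\begin{lemma}\label{lem:manysteps}
We have $\ell_{ab}\ge k_0+d/20$.
\end{lemma}
\begin{proof}
The labels $a$ and $b$ play symmetric roles, up to reversing ladders. By Lemma~\ref{lem:onestep} we may therefore assume that a quarter of $U$ lies in good cells with dominant label $a$. By Lemma~\ref{lem:fits} and averaging, some $W\in\cW$ fits a collection of these cells that covers an eighth of $U$. In each such cell, at least a fraction $1-L^{-4}\ge1/2$ of the concepts take the majority label at all points of $W$. So at least $|U|/16$ concepts take the label $a$ at all but at most $\kappa$ steps of $W$.

There are at most $L^\kappa$ possible sets of exceptional steps. Hence we can delete at most $\kappa$ steps from $W$, obtaining a ladder $W'$, and find a family $G\subseteq U$ whose members take the label $a$ at all points of $W'$, with
\[
|G|\ge\frac{|U|}{16L^\kappa}\ge2^{-d/100}|U| .
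\]
All the families $U_\tau$ have the same size, so $G$ realizes at least $2^{d-d/100}$ patterns on $S$. Let $S_b$ be the set of points of $S$ where $\sigma$ equals $b$, and let $z=|S_b|\ge d/3$. Then $G$ realizes at least $2^{z-d/100}\ge2^{0.97z}$ patterns on $S_b$. Since $\sum_{i\le z/4}\binom zi\le2^{0.82z}$, Lemma~\ref{lem:sauer} shows that $G$ $\{a,b\}$-shatters a subset of $S_b$ of size at least $z/4\ge d/12$.

This gives a ladder of type $(a,b)$ and length at least $d/12$, with concepts in $G$ and points in $S_b$. Its concepts take the label $a$ at the points of $W'$. The concepts of $W'$ lie in $U_\sigma$, so they take the label $b$ on $S_b$. Placing this ladder in front of $W'$ gives $\ell_{ab}\ge d/12+k_0-\kappa\ge k_0+d/20$.
\end{proof}

This is the gain we need to finish the upper bound.

\begin{proof}[Proof of Proposition~\ref{prop:potential}]
By Lemma~\ref{lem:pack} with $\rho=L^{-2}$, there is a family $A'\subseteq A$ with $|A'|\ge|A|/2$ and $\ell_{ab}(A',X)\le k_0$. By the minimality of $V$ and~\eqref{eq:params}, $P(A',X)\ge F(m)>P-\eta$. All factors of $P(A',X)$ are at least $1$, so Lemma~\ref{lem:manysteps} gives
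\[
P\ge P(A',X)+d/20>P-\eta+d/20>P .
\]
This contradiction shows that there is no counterexample.
\end{proof}

\section{Lower bounds}\label{sec:lower}

Our first lower bound shows that the product in Theorem~\ref{thm:main} cannot be replaced by anything substantially smaller. Taking all $k_{ab}$ equal shows that the exponent $\binom r2$ is optimal.

\begin{theorem}\label{thm:lb}
Fix $r\ge2$. Let $k_{ab}\ge1$ be integers, one for each pair of labels, with product $T\ge16$. There is a finite class with $r$ labels such that $\Ldim(\cH)\ge T$ and, for every pair,
\[
t_{ab}\le k_{ab}\cdot2^{O_r(\sqrt{\log T\log\log T})}.
\]
\end{theorem}

The second shows that there is no polynomial bound for real-valued classes. The trees in it use only the labels $0$ and $1$, so they witness sequential fat-shattering at the largest possible scale.

\begin{theorem}\label{thm:real}
Fix $0<\delta\le1$ and let $M=\lfloor1/\delta\rfloor+1$. For infinitely many $k$ there is a finite class with values in $[0,1]$ that has no $\delta$-threshold longer than $k$, and has a tree of depth $L$ with edge labels $0$ and $1$, where
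\[
\log L=\Bigl(\frac{\log k}{38}\Bigr)^{1+1/M}.
\]
\end{theorem}

\paragraph{The Construction.}
A \emph{coloring of order $s$} assigns a label $\chi(i,j)$ to all integers $0\le i<j<s$. If $\chi'$ has order $s'$, the product $\chi\circ\chi'$ has order $ss'$. Its value at $(i_1s'+i_2,\ j_1s'+j_2)$, where $0\le i_2,j_2<s'$, is $\chi(i_1,j_1)$ if $i_1<j_1$, and $\chi'(i_2,j_2)$ if $i_1=j_1$. Thus, for colorings $\chi_1,\dots,\chi_h$ of order $s$, the value of $\chi_1\circ\dots\circ\chi_h$ at $(i,j)$ is determined by the first base-$s$ digit at which $i$ and $j$ differ.

For strings $v$ and $w$, write $|v|$ for the length and $v\wedge w$ for the longest common prefix. Let $\tau$ be a coloring of order $L$, and fix two different labels $y_0,y_1$. The class $\cH_\tau$ has as points the binary strings of length less than $L$, and as concepts the binary strings of length $L$. We set
\[
f(v)=\begin{cases}y_c&\text{if $v$ followed by the bit $c$ is a prefix of $f$,}\\ \tau(|f\wedge v|,|v|)&\text{if $v$ is not a prefix of $f$.}\end{cases}
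\]
Clearly $\cH_\tau$ has a tree of depth $L$ with edge labels $y_0$ and $y_1$.

To treat both theorems together, fix disjoint sets of labels $Y^-$ and $Y^+$. A \emph{$(Y^-,Y^+)$-threshold} has $f_j(x_i)\in Y^-$ for $j<i$ and $f_j(x_i)\in Y^+$ for $j\ge i$.

\begin{definition}
Let $\chi$ have order $s$. A sequence of distinct strings $w_1,w_2,\dots$ of length less than $s$, over any alphabet, is \emph{sorted} for $\chi$ if the following holds for all $p<q$, with $i=|w_p\wedge w_q|$:
\[
i<|w_p|\ \Longrightarrow\ \chi(i,|w_p|)\in Y^+,\qquad\qquad i<|w_q|\ \Longrightarrow\ \chi(i,|w_q|)\in Y^- .
\]
Let $\mu(\chi)$ be the largest number of strings in a sorted sequence.
\end{definition}

The strings of a sorted sequence have distinct lengths, since $Y^-$ and $Y^+$ are disjoint. Hence $1\le\mu(\chi)\le s$.

\begin{lemma}\label{lem:product}
We have $\mu(\chi\circ\chi')\le\mu(\chi)\mu(\chi')$.
\end{lemma}
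\begin{proof}
Let $\chi'$ have order $s'$, and take a sorted sequence for $\chi\circ\chi'$. Cut each string $w$ into blocks of length $s'$. Let $\bar w$ be the string of its complete blocks, each regarded as one letter. Then $|\bar w|=\lfloor|w|/s'\rfloor$ and $|\bar w_p\wedge\bar w_q|=\lfloor|w_p\wedge w_q|/s'\rfloor$. So keeping one string for each value of $\bar w$ gives a sorted sequence for $\chi$. The strings with a given value of $\bar w$ form a sorted sequence for $\chi'$ once this common prefix is removed.
\end{proof}

\begin{proposition}\label{prop:construction}
Let $\tau=\chi_1\circ\dots\circ\chi_h$, where each $\chi_\nu$ has order $s$. Every $(Y^-,Y^+)$-threshold in $\cH_\tau$ has length at most $(hs^2+1)\prod_\nu\mu(\chi_\nu)$.
\end{proposition}
\begin{proof}
Let $v_1,\dots,v_k$ and $f_0,\dots,f_k$ form such a threshold. The points $v_p$ are distinct. Put $w_p=f_{p-1}\wedge f_p$. The concepts $f_{p-1}$ and $f_p$ agree at every point that does not have $w_p$ as a prefix, so $w_p$ is a prefix of $v_p$. Write $i_p=|w_p|$ and $j_p=|v_p|$. The \emph{level} of $p$ is the position of the first of the $h$ base-$s$ digits at which $i_p$ and $j_p$ differ, or $h+1$ if $i_p=j_p$.

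Fix a level $\nu$, and consider only indices of this level. Define $\bar w$ as in Lemma~\ref{lem:product}, with blocks of length $s^{h-\nu+1}$. Then $|\bar w_p|=|\bar v_p|$.

We first bound the number of distinct strings $\bar w_p$. Let $p<q$ and $i=|w_p\wedge w_q|$, and suppose that $i<i_p$. If $i<i_q$, then both $f_{q-1}$ and $f_q$ have a common prefix of length exactly $i$ with $v_p$. If $i=i_q$, then one of them does. Both take a label in $Y^+$ at $v_p$, so $\tau(i,j_p)\in Y^+$. In the same way, $i<i_q$ implies $\tau(i,j_q)\in Y^-$. Passing to blocks, we see that one representative of each string $\bar w_p$ gives a sorted sequence for $\chi_1\circ\dots\circ\chi_{\nu-1}$. (For $\nu=1$, all these strings are empty.) By Lemma~\ref{lem:product}, there are at most $\prod_{\nu'}\mu(\chi_{\nu'})$ distinct strings $\bar w_p$.

It remains to bound how many indices share one string $\bar w_p$. If $\nu=h+1$, then $\bar w_p=v_p$, and there is only one. For $\nu\le h$ we show that there are at most $s^2$. Otherwise there are $p<q$ such that $i_p$ and $i_q$ agree in their first $\nu$ digits, and so do $j_p$ and $j_q$. The first $\nu$ digits of $i_p,i_q$ form a smaller number than those of $j_p,j_q$.

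Since $f_{q-1}$ and $f_q$ differ right after $w_q$, one of them, say $f$, has $|f\wedge v_p|\le i_q<j_p$. Similarly, some $f'\in\{f_{p-1},f_p\}$ has $|f'\wedge v_q|\le i_p<j_q$. Therefore
\[
\tau(|f\wedge v_p|,j_p)\in Y^+\qquad\text{and}\qquad\tau(|f'\wedge v_q|,j_q)\in Y^- .
\]
If neither of $w_p,w_q$ is a prefix of the other, then $|f\wedge v_p|=|f'\wedge v_q|=|w_p\wedge w_q|$. Otherwise both lengths lie between $\min\{i_p,i_q\}$ and $\max\{i_p,i_q\}$. In either case the two lengths agree in their first $\nu$ digits, and these digits differ from the first $\nu$ digits of $j_p$ and $j_q$. So the two values of $\tau$ are equal, a contradiction. Summing over the levels proves the proposition.
\end{proof}

For Theorem~\ref{thm:lb}, we give each pair of labels its own factors in the product.

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
Let $s=\lceil2^{\sqrt{\log T\log\log T}}\rceil$. By~\cite{Erd47}, there is a two-coloring of the complete graph on $s$ vertices in which every monochromatic clique has at most $2\log s$ vertices. For each pair $\{a,b\}$, take $h_{ab}=\lceil\log_sk_{ab}\rceil$ copies of this coloring, with the colors $a$ and $b$. Let $\tau$ be the product of all these $h=\sum h_{ab}$ colorings, in any order. Then $\Ldim(\cH_\tau)\ge s^h\ge T$.

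Now take $Y^-=\{a\}$ and $Y^+=\{b\}$. The $h_{ab}$ factors that belong to this pair have $\mu\le s$. Every other factor $\chi$ misses $a$ or $b$. If it misses $b$, then in a sorted sequence each string is a prefix of all later ones, and their lengths form a clique of color $a$. The case that it misses $a$ is symmetric. So $\mu(\chi)\le2\log s$, and Proposition~\ref{prop:construction} gives
\[
t_{ab}\le(hs^2+1)\cdot s\,k_{ab}\cdot(2\log s)^h .
\]
The theorem follows because $h\le R+\sqrt{\log T/\log\log T}$.
\end{proof}

For Theorem~\ref{thm:real}, we use that a threshold with a margin must avoid some intermediate value. We make each value much rarer than the one below it. The avoided value is then common enough to limit how often a sorted sequence uses low values, while the high values are too rare to be used often. The following lemma is proved in Appendix~\ref{app:lower}.

\begin{lemma}\label{lem:random}
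Fix $M\ge2$, let $N$ be a sufficiently large integer, and let $s=2^{N^M}$. There is a coloring $\chi$ of order $s$ with labels in $\{0,1/M,\dots,1\}$ such that, for every $z\in\{1,\dots,M-1\}$, we have $\mu(\chi)\le2^{35N^{M-1}}$ with respect to $Y^-=\{y:y<z/M\}$ and $Y^+=\{y:y>z/M\}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:real}]
Let $\tau$ be the product of $N$ copies of the coloring from Lemma~\ref{lem:random}, and let $y_0=0$ and $y_1=1$. Then $\cH_\tau$ has a tree of depth $L=2^{N^{M+1}}$. A $\delta$-threshold of positive length has $0\le\theta$ and $\theta+\delta\le1$. Since $1/M<\delta$, some $z\in\{1,\dots,M-1\}$ satisfies $\theta<z/M<\theta+\delta$. So the threshold is a $(Y^-,Y^+)$-threshold for this $z$. By Proposition~\ref{prop:construction}, its length is at most $(Ns^2+1)2^{35N^M}\le2^{38N^M}$. Take $k=2^{38N^M}$.
\end{proof}

\appendix

\section{Missing Proofs from Section~\ref{sec:prelim}}\label{app:prelim}

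\begin{proof}[Proof of Lemma~\ref{lem:split}]
Walk down from the root. At every branching node, enter the subtree that contains more members of $V$, breaking ties arbitrarily. We pass at most $L$ branching nodes and leave behind $|V|-1\ge|V|/2$ members. So at some branching node both subtrees contain at least $|V|/(2L)$ members, and the two subtrees give its point different labels.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:labels}]
We use induction on $|V|$. If $|V|=1$, take $V_c=V$ for all $c$. Otherwise the highest branching node splits $V$ into $V'$ and $V''$, and its point lies in some $X_a$. Take families $V'_c$ and $V''_c$ by induction. Put $V_a=V'_a\cup V''_a$, and for $c\ne a$ let $V_c$ be the larger of $V'_c$ and $V''_c$. Then $X_c$ separates $V_c$ for every $c$, and $\prod_c|V_c|\ge\prod_c|V'_c|+\prod_c|V''_c|\ge|V|$.
\end{proof}

\section{Missing Proofs from Section~\ref{sec:dominant}}\label{app:pure}

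\begin{proof}[Proof of Lemma~\ref{lem:pure}]
Let $J=2L^8$, let $Y_1,\dots,Y_J$ be independent copies of $Y$, and put $Z_j=Y_1\cup\dots\cup Y_j$. Let $H_j$ be the entropy of the restriction $g|_{Z_j}$ of a uniform $g\in U'$, averaged over $Z_j$. We have $H_0=0$ and $H_J\le L$, so $H_{j+1}-H_j\le L/J$ for some $j<J$. Hence there is a fixed set $Z$ of at most $4L^9$ points such that the conditional entropy of $g|_Y$ given $g|_Z$, averaged over $Y$, is at most $L^{-7}/2$. Partition $U'$ according to the restriction to $Z$.

If $Y$ is not pure on a cell, then no pattern on $Y$ has probability $1-L^{-5}$ or more within that cell. The entropy of $g|_Y$ within the cell is then at least $-\log(1-L^{-5})\ge L^{-5}$. So purity fails with probability at most $L^{-2}/2$.

We turn to the sizes of the cells. For an integer $j\ge d$, consider the patterns on $Z$ that are realized by at least $Q^{-j}|V|$ members of $V$. Their Natarajan dimension is at most $Rj$. Indeed, otherwise $j+1$ points of a shattered set would use the same pair of labels, and they would form a heavily shattered set of size greater than $d$. Since $|Z|r^2\le L^{10}$, Lemma~\ref{lem:sauer} shows that there are at most $L^{10Rj}=Q^{j/4}$ such patterns. So at most $Q^{j/4}$ cells have size at least $Q^{-j}|V|$. Group the cells that are not large by the integer $j\ge3d$ for which their size lies in $[Q^{-j-1}|V|,Q^{-j}|V|)$. Their total size is at most
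\[
\sum_{j\ge3d}Q^{(j+1)/4}Q^{-j}|V|\le2Q^{-2d}|V|\le\frac{2|U'|}{Q}\le\frac{|U'|}{2L^2}.
\]
Adding the two failure probabilities proves the lemma.
\end{proof}

\section{Missing Proofs from Section~\ref{sec:lower}}\label{app:lower}

\begin{proof}[Proof of Lemma~\ref{lem:random}]
Choose the values $\chi(i,j)$ independently. For $1\le z\le M$, the value $z/M$ has probability $\varepsilon_z=2^{-N^z}$, and the value $0$ has the remaining probability. For $1\le z\le M-1$, a value lies in $Y^-$ with probability at most $1-\varepsilon_z\le2^{-\varepsilon_z}$. It lies in $Y^+$ with probability at most $2\varepsilon_{z+1}\le2^{-N^{z+1}/2}$.

Consider a sequence $w_1,\dots,w_t$ of strings of distinct lengths less than $s$. Let $I_p^+$ be the set of numbers $|w_p\wedge w_q|$ with $q>p$ that are smaller than $|w_p|$. Define $I_p^-$ in the same way, with $q<p$. The sequence is sorted exactly when $\chi(i,|w_p|)$ lies in $Y^+$ for all $i\in I_p^+$ and in $Y^-$ for all $i\in I_p^-$, for every $p$. This is impossible unless $I_p^+$ and $I_p^-$ are disjoint, in which case all these conditions involve different pairs. So the sequence is sorted with probability at most $2^{-\sum_pc_p}$, where
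\[
c_p=\varepsilon_z|I_p^-|+\tfrac12N^{z+1}|I_p^+| .
\]
This event depends only on the lengths of the strings and of their pairwise common prefixes. There are at most $s^{3t}$ possibilities for these data. To see this, describe each new string by its length, an earlier string with which it has the longest common prefix, and the length of that prefix. We have $M\sum_{t\ge1}s^{3t}s^{-4t}<1$. So there is a coloring $\chi$ for which, for every $z$, every sorted sequence has $\sum_pc_p\le4t\log s$.

Fix such a $\chi$, a value of $z$, and a sorted sequence. At least $t/2$ indices have $c_p\le8N^M$. These indices satisfy
\[
|I_p^-|\le n_-:=8N^M2^{N^z}\qquad\text{and}\qquad|I_p^+|\le n_+:=16N^{M-z-1}.
\]
Assign to each $p$ the word over $\{+,-\}$ obtained by listing $I_p^+\cup I_p^-$ in increasing order and recording the sign of each element.

We claim that different indices get different words. Let $p<q$ and $i=|w_p\wedge w_q|$. The two lists contain the same numbers below $i$. If one of these numbers has different signs in the two lists, we are done. Otherwise, the word of $p$ continues with $+$ if $i<|w_p|$, and ends if $i=|w_p|$. The word of $q$ continues with $-$ if $i<|w_q|$, and ends if $i=|w_q|$. They cannot both end, since $w_p\ne w_q$. This proves the claim.

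A word is determined by its number of plus signs and the lengths of the runs of minus signs around them. Therefore $t/2\le(n_++1)(n_-+1)^{n_++1}$. For large $N$ we have $\log(n_-+1)\le2N^z$ and $n_++1\le17N^{M-z-1}$. Hence $\log t\le1+\log(n_++1)+34N^{M-1}\le35N^{M-1}$.
\end{proof}

\end{document}
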